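\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\dbar}{\overline\partial}
\newcommand{\re}{\operatorname{Re}}

\title{A Short Proof of the Catlin--D'Angelo Theorem on Sharp Subelliptic Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Our aim is to give a short and complete proof of the theorem of Catlin and D'Angelo [CD, Theorem 7.2] on the best exponent in a subelliptic estimate for the $\dbar$-Neumann problem. According to this theorem, every number in $(0,\frac14]$ is the largest exponent for some smooth pseudoconvex domain in $\mathbb C^3$, and for another such domain it is a supremum that is not attained. The examples are Catlin's, and they descend from an example of D'Angelo [D].

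The argument in [CD] is an outline. It bounds the exponent from above by computing the order of contact of a family of curves and invoking Catlin's necessity theorem [C1]. For the lower bound it refers to Catlin's criterion on plurisubharmonic weights, without constructing the weights. The domain with an unattained supremum is not specified. We know of no complete proof in the literature.

We reduce all parts of the theorem to one inequality, $|f|\le C|g|^\lambda$, between two functions of one variable. A weight with three terms shows that this inequality is sufficient (Proposition 5.1), and an explicit test form shows that it is necessary (Proposition 5.2). The main result, Theorem 6.1, follows at once. We use neither [C1] nor the theorem that finite type implies subellipticity. The two estimates we quote, the general weight criterion and Hardy's inequality, are stated in Section 2.

The other principal result of [CD], their Theorem 5.1, is an effective multiplier algorithm for triangular systems. In Section 3, which is independent of the later sections, we prove it by computing a single determinant.

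\section{Subelliptic estimates and weights}

Let $\Omega\subset\mathbb C^n$ be a smoothly bounded pseudoconvex domain with defining function $r$. A form $\phi=\sum\phi_j\,d\overline z_j$, smooth on $\overline\Omega$, belongs to the domain of $\dbar^*$ when $\sum\phi_jr_{z_j}=0$ on $b\Omega$, and then $\dbar^*\phi=-\sum\partial\phi_j/\partial z_j$. Put
$$Q(\phi,\phi)=\|\dbar\phi\|^2+\|\dbar^*\phi\|^2+\|\phi\|^2,$$
and let $\|\cdot\|_\epsilon$ be the Sobolev norm of order $\epsilon$ on $\Omega$.

\begin{definition}
We say that a subelliptic estimate of order $\epsilon$ holds at $p\in b\Omega$ if, for some neighborhood $U$ of $p$ and some constant $C$, every smooth $(0,1)$ form in the domain of $\dbar^*$ with support in $U$ satisfies
$$\|\phi\|_\epsilon^2\le C\,Q(\phi,\phi).\eqno(1)$$
\end{definition}

An estimate of one order implies the estimates of all smaller orders. We write $H(\Phi)=\sum\Phi_{z_j\overline z_k}v_j\overline v_k$ for the complex Hessian of $\Phi$, evaluated on an arbitrary vector $v$. Constants implied by $\lesssim$ and $O(\cdot)$ are independent of the point, of $v$, and of the small parameters $\delta$ and $t$.

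\begin{theorem}[Catlin]
Let $0<\epsilon\le\frac12$, and let $U$ be a neighborhood of $p\in b\Omega$. Assume that for all small $\delta>0$ there are smooth plurisubharmonic functions $\Phi_\delta$ on $U\cap\overline\Omega$, bounded uniformly in $\delta$, with
$$H(\Phi_\delta)\gtrsim\delta^{-2\epsilon}|v|^2\quad\hbox{on }U\cap\{-\delta<r\le0\}.$$
Then a subelliptic estimate of order $\epsilon$ holds at $p$.
\end{theorem}

See [C2, Theorem 2.2]. For weights defined only on $U\cap\overline\Omega$, as here, one may also apply [He, Theorem 1.4] to $e^{\Phi_\delta}$. It is standard that tangential and full Sobolev norms give equivalent versions of (1); see [K].

\begin{theorem}[Hardy's inequality]
If $0\le\epsilon<\frac12$, then
$$\int_\Omega\operatorname{dist}(z,b\Omega)^{-2\epsilon}|u|^2\le C\|u\|_\epsilon^2$$
for all $u$ smooth on $\overline\Omega$, with $C$ independent of $u$.
\end{theorem}

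See [LM, Chapter 1, Theorem 11.2].

\section{Triangular systems}

Let $\mathcal O_n$ be the ring of holomorphic germs at $0\in\mathbb C^n$. Consider a domain given near the origin by $\re z_{n+1}+\sum|h_i|^2<0$, where the $h_i\in\mathcal O_n$ vanish at $0$. A germ $F$ is a \emph{subelliptic multiplier} of order $\epsilon>0$ if (1) holds with $F\phi$ on the left side. Kohn [K, Sections 4 and 7] proved two rules. First, the multipliers form a radical ideal. Second, the Jacobian $J(F)=\det(\partial F_i/\partial z_k)$ is a multiplier whenever each of $F_1,\dots,F_n$ is a holomorphic multiplier or one of the $h_i$.

\begin{definition}
The germs $h_1,\dots,h_n$ form a \emph{triangular system} if each $h_i$ depends only on $z_1,\dots,z_i$, and $h_i(0,\dots,0,z_i)$ vanishes to a finite order $m_i$.
\end{definition}

The multipliers below are those of [CD], and Kim and Zaitsev ([KZ1], [KZ2]) order such products lexicographically in a more general setting. Our point is only that the closed formula (2) replaces the multiple induction in [CD].

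\begin{theorem}
For a triangular system, put $L=\prod m_i$. There are pairs of subelliptic multipliers $(B_1,A_1),\dots,(B_L,A_L)$ with these properties:

1) $B_1=A_1=J(h)$, and $B_L=A_L$ is a unit.

2) $B_j$ divides $A_j^n$. Moreover $B_j$ is the Jacobian of $n$ germs, each of which is an $h_i$ or a unit multiple of an $A_k$ with $k<j$.

3) $L=\dim_{\mathbb C}\mathcal O_n/(h_1,\dots,h_n)$.
\end{theorem}

\begin{proof}
Write $h_i^{(k)}=\partial^kh_i/\partial z_i^k$; thus $h_i^{(m_i)}$ is a unit. Index the list by the $L$ multi-indices $\alpha$ with $1\le\alpha_i\le m_i$, in lexicographic order. Given $\alpha$, set
$$A_\alpha=\prod_{i=1}^nh_i^{(\alpha_i)},\qquad
F_i=\begin{cases}h_i&\hbox{if }\alpha_i=1,\\
h_1^{(\alpha_1)}\cdots h_{i-1}^{(\alpha_{i-1})}\,h_i^{(\alpha_i-1)}&\hbox{if }\alpha_i>1.\end{cases}$$
In the second case $F_i$ is a unit multiple of $A_\beta$ for the earlier index
$$\beta=(\alpha_1,\dots,\alpha_{i-1},\alpha_i-1,m_{i+1},\dots,m_n).$$
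Since $F_i$ depends only on $z_1,\dots,z_i$, the Jacobian $B_\alpha=J(F)$ is the product of the diagonal entries:
$$B_\alpha=A_\alpha\prod_{i\ge2,\ \alpha_i>1}h_1^{(\alpha_1)}\cdots h_{i-1}^{(\alpha_{i-1})}.\eqno(2)$$
The product has at most $n-1$ factors, each dividing $A_\alpha$. This proves 2), and Kohn's rules show in turn that all $B_\alpha$ and $A_\alpha$ are multipliers. For the first index both equal $J(h)$. For the last index both are units, and we replace $A_L$ by $B_L$. Finally, by Weierstrass division, $\mathcal O_i/(h_1,\dots,h_i)$ is free of rank $m_i$ over $\mathcal O_{i-1}/(h_1,\dots,h_{i-1})$, which gives 3).
\end{proof}

The same computation works for formal power series.

\begin{remark}
If roots of order $n+1$ are allowed, induction on $|\alpha|$ suffices. Put $G_i=h_i^{(\alpha_i-1)}$, so that $J(G)=A_\alpha$. Now take $F_i=P_iG_i$, where $P_i=1$ if $\alpha_i=1$ and $P_i=A_\alpha/h_i^{(\alpha_i)}$ otherwise. In the second case $F_i=A_{\alpha-e_i}$, which divides $A_\alpha G_i$. By the product rule, $A_\alpha J(F)\equiv A_\alpha^2\prod P_i$ modulo these earlier multipliers, and the right side divides $A_\alpha^{n+1}$. One therefore reaches a unit after $1+\sum(m_i-1)$ rounds of Jacobians and roots, rather than $\prod m_i$.
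\end{remark}

\section{A family of domains}

Write points of $\mathbb C^3$ as $z=(z_1,z_2,w)$, and fix an integer $m\ge2$. Let $f$ and $g$ be smooth functions on $\mathbb C$, holomorphic for $\re w<0$, with $f(0)=g(0)=0$. Put
$$r=2\re w+|h|^2,\qquad h=\bigl(z_1^m-f(w)z_2,\ z_2^2,\ g(w)z_2\bigr).\eqno(3)$$
This is formula (40) of [CD] with $m_1=m$ and $m_2=2$. No other value of $m_2$ is needed.

To obtain a bounded domain, choose a smooth convex function $\kappa$ that vanishes on $(-\infty,1]$ and is positive elsewhere. Let $\tilde r=r+\kappa(|z|^2)$ and $\Omega=\{\tilde r<0\}$. Then $\overline\Omega$ is a compact subset of $\{\re w\le0\}$, where $H(\tilde r)\ge0$. Off the $w$-axis, $\tilde r$ has positive derivative along the paths $\theta\mapsto(\theta z_1,\theta^mz_2,w)$, $\theta>0$. On that axis it is convex and somewhere negative. Hence $\Omega$ is connected and $d\tilde r\ne0$ on $b\Omega$. Thus $\Omega$ is a smoothly bounded pseudoconvex domain, defined in the unit ball by $r$. From now on we work in this ball.

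\section{Sufficient and necessary conditions}

Rescaled bump functions are a familiar ingredient in Catlin's method. The closest precedents for the next proof are the weights of Cho [Cho] and of Khanh and Zampieri [KhZ], for domains where $h$ does not depend on $w$. The dependence on $w$ is handled here by the single inequality (5).

\begin{proposition}
Let $0<\lambda\le1$. Suppose that $|f(w)|\lesssim|g(w)|^\lambda$ for $w$ near $0$ with $\re w\le0$. Then a subelliptic estimate of order $\epsilon=(1+\lambda)/(4m)$ holds at $0$.
\end{proposition}

\begin{proof}
We compute on $U\cap\overline\Omega$, for a small neighborhood $U$ of $0$. Put $\rho=e^r-1$. Then $H(\rho)=e^r\bigl(|\partial r(v)|^2+|\partial h(v)|^2\bigr)$, where
$$\partial r(v)=v_3+O(|\partial h(v)|),\qquad
\partial h(v)=(mz_1^{m-1}v_1-fv_2,\ 2z_2v_2,\ gv_2)+O(|v_3|).$$
Consequently
$$H(\rho)\gtrsim|mz_1^{m-1}v_1-fv_2|^2+|z_2v_2|^2+|gv_2|^2+|v_3|^2.\eqno(4)$$

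For $0<\delta<1$ put $\sigma=\delta^{1/4}$ and $\tau=\delta^\epsilon$, so that $\tau^m=\sigma^{1+\lambda}\ge\delta^{1/2}$. Since $x^\lambda\le1+x$ for $x\ge0$, the hypothesis gives
$$\tau^{-m}|f|\lesssim\sigma^{-1}(|g|/\sigma)^\lambda\le\sigma^{-1}+\delta^{-1/2}|g|.\eqno(5)$$
By (4), (5) and the triangle inequality,
$$\tau^{-2m}|z_1^{m-1}v_1|^2\lesssim\sigma^{-2}|v_2|^2+\delta^{-1}H(\rho),\qquad
\sigma^{-4}|z_2v_2|^2\lesssim\delta^{-1}H(\rho).\eqno(6)$$

Fix a real function $\psi\in C_0^\infty(\mathbb C)$ equal to $|\zeta|^2$ on the unit disc. With $K=1+\sup|\psi_{\zeta\overline\zeta}|$, we have $\psi_{\zeta\overline\zeta}\ge1-K|\zeta|^{2k}$ on $\mathbb C$ for each $k\ge1$. We use this for $k=m-1$ and $k=1$. By (6) there is a constant $C$, independent of $\delta$, such that
\begin{align*}
H(\psi(z_1/\tau))&\ge\tau^{-2}|v_1|^2-C\sigma^{-2}|v_2|^2-C\delta^{-1}H(\rho),\\
H(\psi(z_2/\sigma))&\ge\sigma^{-2}|v_2|^2-C\delta^{-1}H(\rho).
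\end{align*}
Define
$$u_\delta=\psi(z_1/\tau)+(C+1)\,\psi(z_2/\sigma)+(C+1)^2\rho/\delta.$$
Adding the inequalities, and using (4) and $\epsilon\le\frac14$, we find
$$H(u_\delta)\ge\tau^{-2}|v_1|^2+\sigma^{-2}|v_2|^2+\delta^{-1}H(\rho)\gtrsim\delta^{-2\epsilon}|v|^2.$$
Because $r\le\rho\le0$, the functions $u_\delta$ are uniformly bounded above on $U\cap\overline\Omega$, and uniformly bounded below where $-\delta<r\le0$. Since $H(e^{u_\delta})\ge e^{u_\delta}H(u_\delta)$, Theorem 2.1 applies to $\Phi_\delta=e^{u_\delta}$.
\end{proof}

For the converse we test (1) on a form concentrated near the curve $z_1^m=f(it)z_2$, $w=it$. These curves are taken from [CD], and the principle that holomorphic functions concentrated near such curves obstruct an estimate underlies [C1]. For the domains (3), an explicit rational function of $w$ is enough.

\begin{proposition}
Assume that $0<|g(it)|\le|f(it)|$ for small $t>0$. Let $\lambda>0$, and suppose that a subelliptic estimate of order $\epsilon=(1+\lambda)/(4m)<\frac12$ holds at $0$. Then $|f(it)|\lesssim|g(it)|^\lambda$ for small $t>0$.
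\end{proposition}

\begin{proof}
Let $U$ be a small polydisc centered at $0$ on which (1) holds and $|r_w|\ge\frac12$. Choose $\chi\in C_0^\infty(U)$ equal to $1$ on the polydisc of some radius $c\in(0,1)$ about $0$. For small $t>0$ put
$$a=f(it),\qquad\sigma=|g(it)|,\qquad\delta=\sigma^4,\qquad\tau=(|a|\sigma)^{1/m},\qquad s=|w-it-\delta|.$$
Then $\sigma\le\tau\le1$, because $\tau^m\ge\sigma^2\ge\sigma^m$. On $U\cap\overline\Omega$ we have $|h|^2\le-2\re w$. Hence each of $\delta$, $|w-it|$ and $\frac12|h|^2$ is at most $s$, and $s$ is bounded. Since $f$ and $g$ are Lipschitz there, we obtain
$$|f(w)-a|\lesssim s,\qquad|h|+|z_1^m-az_2|\lesssim s^{1/2},\qquad\sigma+|z_2|+|g(w)|\lesssim s^{1/4}.\eqno(7)$$

We now define the test form. Let $b(z_1)=mz_1^{m-1}/a$ and $Y=\partial/\partial z_1+b\,\partial/\partial z_2$, and set
$$\phi=\frac{\omega}{(w-it-\delta)^2},\qquad
\omega=\chi(z_1/\tau,z_2,w)\Bigl(d\overline z_1+b\,d\overline z_2-\frac{Yr}{r_w}\,d\overline w\Bigr).$$
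This form is smooth on $\overline\Omega$, is supported in $U\cap\{|z_1|\le\tau\}$, and satisfies the boundary condition for $\dbar^*$.

On its support, $|b|\lesssim\sigma/\tau\le1$ and $|b'|\lesssim1/\tau$. Thus the coefficients of $\omega$ are $O(1)$, and their first derivatives are $O(1/\tau)$. Also $Yh=b\,(a-f(w),\,2z_2,\,g(w))$, so (7) gives
$$|Yr|\le|h|\,|Yh|\lesssim s^{1/2}(\sigma/\tau)s^{1/4}\lesssim s/\tau.$$
In $\dbar\phi$ and $\dbar^*\phi$, the holomorphic denominator contributes a derivative only to the term $\partial\phi_3/\partial w$, and this contribution is $O(s^{-3}|Yr|)$. Therefore
$$|\dbar\phi|+|\dbar^*\phi|+|\phi|\lesssim\tau^{-1}s^{-2}.$$
For fixed $z_1$ and $w$, (7) confines $z_2$ to a disc of area $O(s/|a|^2)$. Integrating in $z_2$, then over $|z_1|\le\tau$, and then in $w$, we get
$$Q(\phi,\phi)\lesssim\frac1{|a|^2}\int_{s\ge\delta}s^{-3}\,dA(w)=\frac{2\pi}{|a|^2\delta}.\eqno(8)$$

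To bound $\|\phi\|_\epsilon$ from below, consider the set
$$E=\{\,|z_1|<c\tau,\ \ |z_1^m-az_2|<\sigma^2,\ \ |w-it+12\delta|<\delta\,\},$$
whose volume is $\pi^3c^2\tau^2\delta^3/|a|^2$. On $E$ we have $|z_2|\le(\tau^m+\sigma^2)/|a|\le2\sigma$. The three components of $h$ are thus bounded by $\sigma^2$, $4\sigma^2$ and $2\sigma^2$, up to errors $O(\sigma^5)$. For small $t$ it follows that $|h|^2<22\delta$, and so $-26\delta<r<0$. Hence $E$ lies in $\Omega$, within distance $O(\delta)$ of $b\Omega$. The cutoff equals $1$ on $E$, so $|\phi_1|=s^{-2}\ge(14\delta)^{-2}$ there. Theorem 2.2, (1) and (8) yield
$$\delta^{-2\epsilon}\frac{\tau^2}{|a|^2\delta}\lesssim\delta^{-2\epsilon}\int_E|\phi|^2\lesssim\|\phi\|_\epsilon^2\lesssim\frac1{|a|^2\delta}.$$
Thus $\tau\lesssim\delta^\epsilon$. Taking $m$-th powers gives $|a|\sigma\lesssim\sigma^{1+\lambda}$, as required.
\end{proof}

\section{Sharp subelliptic estimates}

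To reach irrational exponents we use the flat functions suggested in [CD].

\begin{example}
For $\mu>0$ and $\re w\le0$, let $e_\mu(w)=\exp(-\mu/\sqrt{-w})$, with the principal square root and $e_\mu(0)=0$. On this half-plane $|e_\mu|=|e_1|^\mu$ and
$$|e_\mu(w)|\le\exp\bigl(-\mu/\sqrt{2|w|}\bigr).\eqno(9)$$
Every derivative of $e_\mu$ or of $e_\mu/w$ is $e_\mu$ times a polynomial in $1/\sqrt{-w}$. By (9), both functions are smooth on the closed half-plane and vanish to infinite order at $0$. They therefore have smooth extensions to $\mathbb C$ (see [Se]), and may be used in (3).
\end{example}

\begin{theorem}[Catlin--D'Angelo]
Let $0<\epsilon_0\le\frac14$.

1) For some smoothly bounded pseudoconvex domain in $\mathbb C^3$, defined near $0$ by (3), the estimate (1) holds at $0$ exactly when $\epsilon\le\epsilon_0$. For rational $\epsilon_0$ one can take $f=w^p$ and $g=w^q$ with positive integers $p$ and $q$, so that $r$ is a polynomial.

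2) For another such domain, (1) holds at $0$ exactly when $\epsilon<\epsilon_0$.
\end{theorem}

\begin{proof}
Let $m$ be the integer part of $1/(2\epsilon_0)$. Then $m\ge2$ and $\frac1{4m}<\epsilon_0\le\frac1{2m}$, so $\epsilon_0=(1+\mu)/(4m)$ with $0<\mu\le1$.

For 1), take $f=e_\mu$ and $g=e_1$. If $\epsilon_0$ is rational, write $\mu=p/q$ and take $f=w^p$ and $g=w^q$ instead. In both cases $|f|=|g|^\mu\ge|g|>0$ for small $w\ne0$ with $\re w\le0$. Proposition 5.1 gives the estimate of order $\epsilon_0$. For $\lambda>\mu$, the ratio $|f(it)|/|g(it)|^\lambda$ is unbounded as $t\to0$. Proposition 5.2 therefore excludes every order in $(\epsilon_0,\frac12)$, and hence every order above $\epsilon_0$.

For 2), take $f=e_\mu/w$ and $g=e_1$. Again $|f|\ge|g|>0$ for small $w\ne0$ with $\re w\le0$. If $0<\lambda<\mu$, then $|f|/|g|^\lambda=|e_{\mu-\lambda}/w|$ is bounded near $0$ by (9). Proposition 5.1 thus gives every order below $\epsilon_0$. On the other hand $|f(it)|/|g(it)|^\mu=1/t$, so Proposition 5.2 excludes the order $\epsilon_0$.
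\end{proof}

The domains in 1) and 2) have the same critical exponent, so an upper bound for $\epsilon$ by the reciprocal of an order of contact does not by itself separate them. Proposition 5.2 does so because it retains the inequality $\tau\lesssim\delta^\epsilon$ with a uniform constant. This is why one argument proves both parts of the theorem.

\section*{Bibliography}

[C1] Catlin, D., Necessary conditions for subellipticity of the $\dbar$-Neumann problem, Annals of Math. 117 (1983), 147--171.

[C2] Catlin, D., Subelliptic estimates for the $\dbar$-Neumann problem on pseudoconvex domains, Annals of Math. 126 (1987), 131--191.

[CD] Catlin, D. W. and D'Angelo, J. P., Subelliptic estimates, pages 75--94 in Complex Analysis, Trends in Mathematics, Birkh\"auser, Basel, 2010; arXiv:0906.0009.

[Cho] Cho, J.-S., Monotonicity of subelliptic estimates on rigid pseudoconvex domains, arXiv:0804.2842.

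[D] D'Angelo, J. P., Subelliptic estimates and failure of semi-continuity for orders of contact, Duke Math. J. 47 (1980), 955--957.

[He] Herbig, A.-K., A sufficient condition for subellipticity of the $\dbar$-Neumann operator, J. Funct. Anal. 242 (2007), 337--362.

[KhZ] Khanh, T. V. and Zampieri, G., Precise subelliptic estimates for a class of special domains, arXiv:0812.2560.

[KZ1] Kim, S.-Y. and Zaitsev, D., Triangular resolutions and effectiveness for holomorphic subelliptic multipliers, arXiv:2003.06482.

[KZ2] Kim, S.-Y. and Zaitsev, D., $q$-effectiveness for holomorphic subelliptic multipliers, arXiv:2112.14974.

[K] Kohn, J. J., Subellipticity of the $\dbar$-Neumann problem on pseudo-convex domains: sufficient conditions, Acta Math. 142 (1979), 79--122.

[LM] Lions, J.-L. and Magenes, E., Non-Homogeneous Boundary Value Problems and Applications, Vol. I, Springer, Berlin, 1972.

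[Se] Seeley, R. T., Extension of $C^\infty$ functions defined in a half space, Proc. Amer. Math. Soc. 15 (1964), 625--626.

\end{document}
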